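# Shell structure and threshold polarization of a trap and population imbalanced Fermi gas in the BEC limit, without the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature mean-field ground state of a two-component Fermi gas with contact interaction and unequal populations, traps and masses, in the Bose-Einstein condensation (BEC) limit. We assume neither the local density approximation (LDA) nor any form for the order parameter. We prove that the gas is a Thomas-Fermi condensate of pairs together with one Fermi sea of excess atoms, and we find both density profiles. The threshold polarization for a polarized superfluid core is $P_c\simeq C(\eta)(k_Fa)^{6/5}$, with $C$ an elementary function of the trap asymmetry $\eta$. Both $P_c$ and the radius of the unpolarized core decrease strictly with $\eta$. The three shell radii obey a relation that does not involve the polarization. The threshold vanishes at $\eta=3$, where the minority component is anti-trapped.

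## I. Introduction

On the BEC side of a Feshbach resonance, a Fermi gas with unequal spin populations becomes a mixture of molecules and unpaired atoms [1]. In a trap it forms up to three shells [2]: an unpolarized superfluid (SF), a polarized gapless superfluid with one Fermi surface (BP1), and a fully polarized normal gas (N).

The two components can also be given different traps [3]. Silotri [4] combined this with population imbalance and solved the mean-field LDA equations numerically, at $(k_Fa)^{-1}=2$ and five values of the trap asymmetry. In those cases, confining the majority more tightly widened the BP1 shell and lowered the polarization at which it reaches the center. Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states were left out by assumption.

For equal traps, Pieri and Strinati [5] obtained the molecule-atom description by a formal expansion of the Bogoliubov-de Gennes equations; see also [6]. Bertaina and Giorgini [7] computed the LDA threshold numerically from a Monte Carlo equation of state. For point bosons, Mølmer and Nygaard [8] showed in the Thomas-Fermi approximation that a few fermions form a shell, a flat profile or a core, depending on the ratio of the couplings. These profiles all rest on a local approximation, which can fail for polarized gases [9].

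Rigorous derivations of the BEC limit from BCS theory began with Hainzl and Seiringer [10] and were continued in [11]. They treat equal populations, regular pair potentials and the Gross-Pitaevskii (GP) scaling. The rigorous results on imbalanced BCS theory that we know of [12] concern translation-invariant states.

Here we derive the shell structure from the full, spatially unrestricted mean-field functional. The difficulty is that, near the threshold, the excess atoms carry a vanishing fraction of the energy. In the units used below this fraction is of order $a$, whereas the relative error in [10] is of order $a^{1/5}$. We therefore determine the energy to relative accuracy $o(a)$, uniformly in the size of the cloud. The projection onto the bound state and the use of the Pauli constraint to produce the quartic term follow [10]. The main new ingredient is the use of inequality (6), which extracts the atom-molecule repulsion from that constraint for an arbitrary state.

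## II. Formalism

We set $\hbar=1$ and $1/2m_\uparrow+1/2m_\downarrow=1$, and write $M=m_\uparrow+m_\downarrow$, $p=-i\nabla$, $T_\sigma=p^2/2m_\sigma$. For an $\uparrow$ atom at $x$ and a $\downarrow$ atom at $y$, let $r=x-y$ and $X=(m_\uparrow x+m_\downarrow y)/M$. The norm $\|\cdot\|$ is the $L^2$ or Hilbert-Schmidt norm, $\|\cdot\|_\infty$ the supremum or operator norm, and $\|\cdot\|_1$ the $L^1$ or trace norm.

The two-body Hamiltonian is $H_2=-\nabla_X^2/2M+h_a$, where $h_a$ is the zero-range Hamiltonian with scattering length $a>0$ [13]. On $H^1(\mathbb R^3)$ its quadratic form is $\int|\nabla f|^2$. Its spectrum consists of $[0,\infty)$ and one bound state of energy $-E_b=-1/a^2$,

$$
\varphi(r)=\frac{e^{-|r|/a}}{\sqrt{2\pi a}\,|r|},\qquad \hat\varphi(p)=\frac{\lambda}{1+a^2p^2},\qquad \lambda^2=8\pi a^3 .\tag{1}
$$

With $g=4\pi a$, direct integration gives

$$
E_b\lambda^2=2g,\qquad \int (p^2+E_b)\,\hat\varphi^4\,\frac{d^3p}{(2\pi)^3}=\frac g2 .\tag{2}
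$$

A mean-field state is an operator on $L^2(\mathbb R^3)\oplus L^2(\mathbb R^3)$,

$$
\Gamma=\begin{pmatrix}\gamma_\uparrow&\alpha\\ \alpha^*&1-\gamma_\downarrow\end{pmatrix},\qquad 0\le\Gamma\le1 .\tag{3}
$$

The kernel $\alpha(x,y)$ is the pair amplitude, $n_\sigma(x)=\gamma_\sigma(x,x)$, and $N_\sigma=\operatorname{Tr}\gamma_\sigma$. We put $\Delta N=N_\uparrow-N_\downarrow$ and $P=\Delta N/N$, with $N=N_\uparrow+N_\downarrow$. In terms of $A_\uparrow=\gamma_\uparrow-\alpha\alpha^*$ and $A_\downarrow=\gamma_\downarrow-\alpha^*\alpha$, the energy is

$$
E=\langle\alpha,H_2\alpha\rangle+\sum_\sigma\Big(\operatorname{Tr}T_\sigma A_\sigma+\int V_\sigma n_\sigma\Big).\tag{4}
$$

For a regular pair potential $v$, Eq. (4) is identically the BCS functional $\sum_\sigma\operatorname{Tr}(T_\sigma+V_\sigma)\gamma_\sigma+\int v|\alpha|^2$. Written as (4), it stays finite for the contact interaction, because the Lippmann-Schwinger renormalization is contained in $H_2$. We minimize over all states with given $N_\sigma$, so phase-separated and FFLO states compete.

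It is convenient to use $\mathcal E=E+E_bN_\downarrow$, that is,

$$
\mathcal E=K+\mathcal V+\operatorname{Tr}(T_\uparrow+V_\uparrow)A_\uparrow+\operatorname{Tr}(T_\downarrow+V_\downarrow+E_b)A_\downarrow ,\tag{5}
$$

where $K=\langle\alpha,(H_2+E_b)\alpha\rangle\geq0$ and $\mathcal V=\langle\alpha,[V_\uparrow(x)+V_\downarrow(y)]\alpha\rangle$.

**Pauli constraint.** Testing $1-\Gamma\ge0$ on vectors $(Zf,f)$ gives, for every bounded $Z$,

$$
A_\downarrow\ \ge\ Z^*\gamma_\uparrow Z-(Z-\alpha)^*(Z-\alpha).\tag{6}
$$

The choice $Z=\alpha$ gives $A_\downarrow\ge\alpha^*\gamma_\uparrow\alpha$. Testing $\Gamma\ge0$ on $(f,-\alpha^*f)$ gives $A_\uparrow\ge\alpha\gamma_\downarrow\alpha^*$. Hence $A_\sigma\ge0$, and reinserting this gives $A_\downarrow\ge(\alpha^*\alpha)^2$ and $A_\uparrow\ge(\alpha\alpha^*)^2$. The operator $\gamma_e=A_\uparrow-(\alpha\alpha^*)^2$, which describes the excess atoms, therefore satisfies

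$$
0\le\gamma_e\le1,\qquad \Delta N\le\operatorname{Tr}\gamma_e\le\Delta N+\operatorname{Tr}A_\downarrow .\tag{7}
$$

**Order parameter.** Define $\psi(X)=\int\varphi(r)\alpha\,d^3r$, let $Y$ have kernel $\psi(X)\varphi(r)$, and put $\xi=\alpha-Y$. Then $\|\alpha\|^2=\|\psi\|^2+\|\xi\|^2$, and the gap of $h_a$ gives

$$
K\ge\frac{\|\nabla\psi\|^2}{2M}+E_b\|\xi\|^2 .\tag{8}
$$

The operator $\hat\varphi\psi=\hat\varphi(p)\psi(x)$ has kernel $\varphi(r)\psi(y)$. We have $\|\psi(\cdot+z)-\psi\|\le|z|\|\nabla\psi\|$, $\||r|^k\varphi\|=C_ka^k$ and $\||r|\nabla\varphi\|=C$. It follows that $R=Y-\hat\varphi\psi$ obeys

$$
\|pR\|+a^{-1}\|R\|+a^{-2}\||r|R\|\le C\|\nabla\psi\| .\tag{9}
$$

The same holds for $Y^*-\hat\varphi\bar\psi$. With (8),

$$
\|\alpha-\hat\varphi\psi\|+\|\alpha^*-\hat\varphi\bar\psi\|\le Ca\sqrt K .\tag{10}
$$

Throughout, $c$ and $C$ are positive constants independent of $a$ and of the particle numbers.

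## III. Trapped Fermi mixture

Let $V_\sigma(x)=W_\sigma(x/L)$. We take $W_\uparrow$ to be a positive definite quadratic form, and $W_\downarrow\ge0$ to be any function with Lipschitz square root. This includes all harmonic traps, isotropic or not. Put $V_B=V_\uparrow+V_\downarrow$, fix $\mu_B>\min V_B$, and define

$$
u=(\mu_B-V_B)_+,\qquad n_B=u/g,\qquad N_\downarrow=\int n_B .\tag{11}
$$

For harmonic traps, fixing $\mu_B$ is only a choice of units. The BEC limit is

$$
a\to0,\qquad L\to\infty,\qquad cL^3\le\Delta N\le CN_\downarrow ,\tag{12}
$$

with $\Delta N$ an integer and no relation between $a$ and $L$. For harmonic traps this means $k_Fa\to0$, $N(k_Fa)^{6/5}\to\infty$ and $c(k_Fa)^{6/5}\le P\le1-c$; see Eq. (31).

Let $e_1\le e_2\le\dots$ be the eigenvalues of

$$
H_0=T_\uparrow+V_F,\qquad V_F=V_\uparrow+2u .
$$

Let $\Pi_0$ project onto the first $\Delta N$ eigenfunctions, and put $\mu=e_{\Delta N}$. Comparison with the harmonic oscillator shows that $\Delta N$ is of order $\mu^3L^3$, so $c\le\mu\le Ca^{-1/3}$. The energy scales of the pairs and of the excess atoms inside the condensate are

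$$
\mathcal B=L^3/a,\qquad \mathcal F=\mu^{5/2}L^3,\qquad cL^3\le\mathcal F\le Ca^{1/6}\mathcal B .
$$

Let $E_{\rm GP}$ be the minimum of $\int(|\nabla\psi|^2/2M+V_B|\psi|^2+g|\psi|^4/2)$ at $\|\psi\|^2=N_\downarrow$. Finally, define $\mu_F$ and $\delta n_0$ by

$$
\delta n_0=c_0\,(\mu_F-V_F)_+^{3/2},\qquad c_0=\frac{(2m_\uparrow)^{3/2}}{6\pi^2},\qquad\int\delta n_0=\Delta N .\tag{13}
$$

**Theorem.** *In the limit (12), $\mu_F/\mu\to1$ and*

$$
\inf E=-E_bN_\downarrow+E_{\rm GP}+\sum_{j\le\Delta N}e_j+o(\mathcal F).\tag{14}
$$

*Every sequence of states with $E\le\inf E+o(\mathcal F)$ has the following properties.*

*(i) The pairs form an unmodulated Thomas-Fermi condensate:*

$$
\|\xi\|^2+\|\nabla\psi\|^2+\big\||\psi|^2-n_B\big\|_1+\|n_\downarrow-n_B\|_1=o(N_\downarrow).
$$

*(ii) The unpaired atoms form one Fermi sea: $\|A_\uparrow-\Pi_0\|_1+\|A_\downarrow\|_1=o(\Delta N)$.*

*(iii) For every ball $\Lambda$ of volume $|\Lambda|\ge cL^3$,*

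$$
\int_\Lambda|n_\uparrow-n_\downarrow-\delta n_0|=o\big(\mu_F^{3/2}|\Lambda|\big).
$$

### A. Preliminary estimates

**The GP minimizer.** We use the following standard facts [14]. There is a positive minimizer $\psi_0$. It is the ground state of $-\nabla^2/2M+V_B+g\psi_0^2$, with eigenvalue $\mu_0$. One has $\mu_0N_\downarrow=E_{\rm GP}+\frac g2\int\psi_0^4$, and $g\psi_0^2\le\mu_0\le C$ by the maximum principle.

After the rescaling $\sqrt g\,\psi(Lx)$, the GP problem does not contain $a$, and its gradient term carries a factor $L^{-2}$. Smooth trial functions then give $E_{\rm GP}\le E_{\rm TF}+o(\mathcal B)$, where $E_{\rm TF}=\mu_BN_\downarrow-\int u^2/2g$. Completing the square gives

$$
E_{\rm GP}\ge E_{\rm TF}+\frac{\|\nabla\psi_0\|^2}{2M}+\frac{\|g\psi_0^2-u\|^2}{2g}.
$$

Thus

$$
\|\nabla\psi_0\|^2=o(\mathcal B),\qquad \|g\psi_0^2-u\|^2=o(L^3).\tag{15}
$$

**The traps.** Moving the argument of $\sqrt{V_\sigma}$ from $x$ or $y$ to $X$ changes it by at most $C|r|/L$. Projecting onto $\varphi$ at fixed $X$ gives the first of the following bounds, and the second is immediate:

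$$
\|\sqrt{V_\sigma}\,\psi\|\le\|\sqrt{V_\sigma}\,\alpha\|+\frac{Ca}{L}\|\alpha\|,\qquad
\|\sqrt{V_\sigma}\,Y\|\le\|\sqrt{V_\sigma}\,\psi\|+\frac{Ca}{L}\|\psi\| .\tag{16}
$$

Here $V_\uparrow$ acts on the variable $x$ of a kernel and $V_\downarrow$ on $y$.

**Low-energy projectors.** Call a projector $\Pi$ *low-energy* if $\Pi(T_\uparrow+V_\uparrow)\Pi\le2\mu\Pi$. An example is $\Pi_0$. By the min-max principle, such a projector has rank at most $C\mu^3L^3$. Hence $\|p\Pi\|_\infty\le C\sqrt\mu$ and $\|p\Pi\|\le C\mu^2L^{3/2}$.

The Lieb-Thirring inequality $\int\Pi(x,x)^{5/3}\le C\operatorname{Tr}p^2\Pi$ [15] and Hölder's inequality give, for functions with $|f|\le C$,

$$
|\operatorname{Tr}\Pi f|\le C\mu^{12/5}L^3\big(\|f\|^2/L^3\big)^{2/5}\le C\mathcal F\big(\|f\|^2/L^3\big)^{2/5}.\tag{17}
$$

Hardy's inequality in momentum space reads $|p|^{-2}\le4|x-y|^2$ for each fixed $y$. It gives, for any kernel $D$,

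$$
\|\Pi D\|\le C\sqrt\mu\,\||r|D\| .\tag{18}
$$

**Lemma 1 (molecule-molecule repulsion).** *For $Z=\alpha$ or $Z=Y$, let*

$$
Q(Z)=\operatorname{Tr}T_\uparrow(\alpha\alpha^*)^2+\operatorname{Tr}T_\downarrow(\alpha^*\alpha)^2+E_b\|\alpha^*Z\|^2 .
$$

*For every real $n\in L^2$ with $|n|\le C/a$,*

$$
Q(Z)\ge g\int n|\psi|^2-\frac g2\int n^2-Ca\sqrt K\,\|\alpha\| .
$$

*Proof.* Each term of $Q$ is $\|\sqrt k\,G\|^2$, where $(k,G)$ is $(T_\uparrow,\alpha\alpha^*)$, $(T_\downarrow,\alpha^*\alpha)$ or $(E_b,\alpha^*Z)$. Expanding $\|\sqrt k\,(G-\hat\varphi^2n)\|^2\ge0$ gives

$$
\|\sqrt k\,G\|^2\ge2\operatorname{Re}\operatorname{Tr}(nk\hat\varphi^2G)-I_k\int n^2,\qquad I_k=\int k\hat\varphi^4\frac{d^3p}{(2\pi)^3}.
$$

We have $\|nk\hat\varphi^2\|_\infty\le C$. By (8)–(10), we may therefore replace $\alpha$ and $Z$ by $\hat\varphi\psi$, and $\alpha^*$ by $\hat\varphi\bar\psi$, at a cost $Ca\sqrt K\|\alpha\|$. The trace becomes $\operatorname{Tr}(nk\hat\varphi^3\psi\hat\varphi\bar\psi)$, or the same with $\psi$ and $\bar\psi$ exchanged.

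By scaling,

$$
\|[k\hat\varphi^3,\psi]\|\le C\|\nabla_p(k\hat\varphi^3)\|\,\|\nabla\psi\|\le Ca^2\|\nabla\psi\| .
$$

Commuting these two factors thus costs another $Ca\sqrt K\|\alpha\|$, and leaves $I_k\int n|\psi|^2$. The three $I_k$ sum to $g/2$ by (2). ∎

**Lemma 2 (atom-molecule repulsion).** *Let $\Pi$ be low-energy and $\|\nabla\psi\|^2\le C\mathcal B$. Let $0\le w\le\min(g|\psi|^2,C)$ with $\int w\le CL^3$. Then*

$$
E_b\|\Pi Y\|^2\ge2\operatorname{Tr}\Pi w-o(\mathcal F),
$$

*with equality up to $o(\mathcal F)$ if $w=g|\psi|^2$.*

*Proof.* By (18) and (9),

$$
\sqrt{E_b}\,\|\Pi(Y-\hat\varphi\psi)\|\le C\sqrt\mu\,a\|\nabla\psi\|\le C\sqrt{a\mathcal F}.
$$

With $f=\sqrt{w/g}$ we have $\|\Pi\hat\varphi\psi\|\ge\|\Pi\hat\varphi f\|$, with equality if $w=g|\psi|^2$. Since $|\hat\varphi-\lambda|\le\lambda a|p|$,

$$
\sqrt{E_b}\,\|\Pi(\hat\varphi-\lambda)f\|\le Ca\|p\Pi\|\le Ca^{3/4}\sqrt{\mathcal F}.
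$$

Finally $E_b\lambda^2\|\Pi f\|^2=2\operatorname{Tr}\Pi w$ by (2), and this is $O(\mathcal F)$ by (17). ∎

### B. Upper bound

Build $Y$ from $\psi=s\psi_0$, with $s$ near 1. Schur's test gives $\|Y\|_\infty\le\lambda\|\psi\|_\infty\le Ca$. Put $D=\Pi_0Y$ and $G(t)=(1-\sqrt{1-4t})/2$, and take

$$
\alpha=Y-D,\qquad\gamma_\uparrow=\Pi_0+G(\alpha\alpha^*),\qquad\gamma_\downarrow=G(\alpha^*\alpha).
$$

Since $\Pi_0\alpha=0$ and $G-G^2=t$, this $\Gamma$ is a projector, and its population difference is $\Delta N$. Moreover $A_\uparrow=\Pi_0+G(\alpha\alpha^*)^2$ and $A_\downarrow=G(\alpha^*\alpha)^2$. On the relevant spectra, $G(t)^2\le(1+Ca^2)t^2\le Ca^2t$.

Lemma 2 and (17) give $\|D\|\le Ca\sqrt{\mathcal F}$. Hence $\operatorname{Tr}\gamma_\downarrow=s^2N_\downarrow+O(a^2\mathcal B)$, and by continuity some $s=1+O(a^2)$ gives the right $N_\downarrow$. This rescaling changes the GP energy by $O(a^2\mathcal B)=o(\mathcal F)$. Lemma 2, (15) and (17) then give

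$$
E_b\|D\|^2=2\operatorname{Tr}\Pi_0u+o(\mathcal F).\tag{19}
$$

We shall repeatedly use one observation. Changing a norm of size $O(\sqrt{\mathcal B})$ by $o(\sqrt{a\mathcal F})$ changes its square by $o(\mathcal F)$.

*Two-body energy.* Both $\|pD\|$ and $\|[p,\Pi_0]Y\|$ are at most $2\|p\Pi_0\|\|Y\|_\infty\le Ca^{3/4}\sqrt{\mathcal F}$. The kernel of $i[p,Y]$ is $\nabla\psi(X)\varphi(r)$, so (18) gives $\|\Pi_0[p,Y]\|\le C\sqrt{a\mathcal F}$. It follows that

$$
\|pD\|+\|Dp\|\le C\sqrt{a\mathcal F},\qquad\|\nabla_X\alpha\|=\|[p,\alpha]\|\le\|\nabla\psi\|+Ca^{3/4}\sqrt{\mathcal F}.
$$

Now $(h_a+E_b)Y=0$ and $D\in H^1$. The relative motion thus contributes $E_b\|D\|^2+\|\nabla_rD\|^2$, and

$$
K\le\frac{\|\nabla\psi\|^2}{2M}+2\operatorname{Tr}\Pi_0u+o(\mathcal F).\tag{20}
$$

*Trap energy.* We have $\|\sqrt{V_\uparrow}D\|\le\sqrt\mu\,\|D\|=o(\sqrt{a\mathcal F})$. Also $\|\sqrt{V_\downarrow}\alpha\|\le\|\sqrt{V_\downarrow}Y\|$, because $\Pi_0$ acts on $x$. With (16),

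$$
\mathcal V\le\int V_B\psi^2+o(\mathcal F).\tag{21}
$$

The trap energy of the two $G^2$ terms is at most $Ca^2\mathcal V=o(\mathcal F)$.

*Quartic energy.* Let $\Omega=(p^2+E_b)^{1/2}$ and $R_1=\alpha-\hat\varphi\psi$. By (9), (15) and the bounds on $D$,

$$
a^{-1}\|R_1\|\le\|\Omega R_1\|\le C\big(\|\nabla\psi\|+\sqrt{\mathcal F}\big)=o(\sqrt{\mathcal B}).
$$

Write $\alpha\alpha^*-\hat\varphi\psi^2\hat\varphi=R_1\alpha^*+\hat\varphi\psi R_1^*$. Since $\|\alpha\|_\infty\le Ca$ and $\|\Omega\hat\varphi\psi\|_\infty\le C$,

$$
\|\Omega(\alpha\alpha^*-\hat\varphi\psi^2\hat\varphi)\|=o(a\sqrt{\mathcal B})=o(\sqrt{a\mathcal F}).
$$

The same holds for $\alpha^*\alpha$. Up to $o(\mathcal F)$, the remaining terms $\operatorname{Tr}T_\uparrow G(\alpha\alpha^*)^2+\operatorname{Tr}(T_\downarrow+E_b)G(\alpha^*\alpha)^2$ are therefore at most

$$
\|\Omega\hat\varphi\psi^2\hat\varphi\|^2=E_b\lambda\iint\hat\varphi(p)\,\hat\varphi(p-q)^2\,|\widehat{\psi^2}(q)|^2\frac{d^3p\,d^3q}{(2\pi)^6}\le\frac g2\int\psi^4 .\tag{22}
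$$

The last step uses Hölder's inequality, $\int\hat\varphi(p)\hat\varphi(p-q)^2d^3p\le\int\hat\varphi^3$, and (2).

Adding (20)–(22) and $\operatorname{Tr}(T_\uparrow+V_\uparrow)\Pi_0$, we obtain

$$
\inf\mathcal E\le E_{\rm GP}+\operatorname{Tr}H_0\Pi_0+o(\mathcal F).\tag{23}
$$

### C. Lower bound

Consider any state whose energy exceeds the right side of (23) by at most $o(\mathcal F)$. We first locate the condensate roughly, and then use this to reach the accuracy $o(\mathcal F)$.

*Step 1: the condensate.* By (7), $\operatorname{Tr}(T_\uparrow+V_\uparrow)\gamma_e$ is at least the sum of the first $\Delta N$ eigenvalues of $T_\uparrow+V_\uparrow$. The corresponding projector is low-energy, so by (17) this sum is at least $\operatorname{Tr}H_0\Pi_0-C\mathcal F$. Equation (5) then gives

$$
K+\mathcal V+\operatorname{Tr}T_\uparrow(\alpha\alpha^*)^2+\operatorname{Tr}(T_\downarrow+E_b)A_\downarrow\le E_{\rm TF}+o(\mathcal B).\tag{24}
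$$

All terms on the left are nonnegative, so each is $O(\mathcal B)$. With (8) and (16),

$$
N_\downarrow-\|\psi\|^2=\|\xi\|^2+\operatorname{Tr}A_\downarrow=O(aL^3),\qquad\mathcal V\ge\int V_B|\psi|^2-CL^2 .\tag{25}
$$

The last two terms on the left of (24) are at least $Q(\alpha)$. Apply Lemma 1 with $n=w/g$, where $w=\min(g|\psi|^2,u)$. For this $w$,

$$
(V_B-\mu_B+w)\,g|\psi|^2-\tfrac12w^2\ge\tfrac12(u-w)^2-\tfrac12u^2
$$

pointwise. So the left side of (24) is at least $K+E_{\rm TF}+\|u-w\|^2/2g-o(\mathcal B)$, and

$$
K=o(\mathcal B),\qquad\|u-w\|^2=o(L^3).\tag{26}
$$

Since $\int g|\psi|^2\le\int u$ and $u$ is supported in a volume $O(L^3)$, we get $\|g|\psi|^2-u\|_1\le2\|u-w\|_1=o(L^3)$.

*Step 2: separating the excess atoms.* Use (6) with $Z=Y$, together with $\gamma_\uparrow\ge\alpha\alpha^*+\gamma_e$:

$$
\operatorname{Tr}A_\downarrow\ge\|\alpha^*Y\|^2+\operatorname{Tr}YY^*\gamma_e-\|\xi\|^2 .
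$$

After multiplication by $E_b$, the negative term cancels exactly against the gap term in (8). With $S=T_\uparrow+V_\uparrow+E_bYY^*$, Eq. (5) yields

$$
\mathcal E\ge\frac{\|\nabla\psi\|^2}{2M}+\mathcal V+Q(Y)+\operatorname{Tr}S\gamma_e .
$$

Now apply Lemma 1 with $n=\psi_0^2$. By (26) its error is $o(a\mathcal B)=o(L^3)$. Using (25) and the ground-state property of $\psi_0$,

$$
\mathcal E\ge\mu_0\|\psi\|^2-\frac g2\int\psi_0^4+\operatorname{Tr}S\gamma_e-o(L^3)=E_{\rm GP}+\operatorname{Tr}S\gamma_e-o(L^3).\tag{27}
$$

*Step 3: the Fermi sea.* Fix $0<\theta<1$. Let $\Pi_-$ and $\Pi_+$ be the spectral projectors of $H_0$ below $(1-\theta)\mu$ and above $(1+\theta)\mu$. Put $J=\theta\mu(\Pi_--\Pi_+)$. The operator $H_0+J-\mu$ is nonpositive on the range of $\Pi_0$ and nonnegative on its complement.

Let $\Pi$ be the negative spectral projector of $S+J-\mu$. It is low-energy, because $YY^*\ge0$ and $J\ge-\mu$. Then

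$$
\begin{aligned}
\operatorname{Tr}(S+J-\mu)\gamma_e&\ge\operatorname{Tr}(S+J-\mu)\Pi\\
&\ge\operatorname{Tr}(H_0+J-\mu)\Pi-o(\mathcal F)\\
&\ge\operatorname{Tr}(H_0+J-\mu)\Pi_0-o(\mathcal F).
\end{aligned}
$$

The second line uses Lemma 2, followed by (17) and (26) to replace $w$ by $u$. Since $\operatorname{Tr}\gamma_e\ge\Delta N$, Eq. (27) becomes

$$
\mathcal E\ge E_{\rm GP}+\operatorname{Tr}H_0\Pi_0+\theta\mu\,d_\theta-o(\mathcal F),\qquad d_\theta=\operatorname{Tr}\Pi_-(1-\gamma_e)+\operatorname{Tr}\Pi_+\gamma_e\ge0 .
$$

Together with (23), this proves (14). It also shows that, for each $\theta$,

$$
d_\theta=o(\mu^{3/2}L^3).\tag{28}
$$

### D. Densities

By (10) and (26), the densities of $\alpha\alpha^*$ and $\alpha^*\alpha$ both equal $|\psi|^2$ up to an $L^1$ error $Ca\sqrt K\|\alpha\|=o(L^3)$. The operators $A_\downarrow$ and $(\alpha\alpha^*)^2$ have traces $O(aL^3)$. With Step 1 this proves (i). It also shows that $n_\uparrow-n_\downarrow$ equals $\gamma_e(x,x)$ up to $o(L^3)$ in $L^1$.

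We next need the local Weyl law. For fixed $s>0$, uniformly in $x$,

$$
\mathbb 1(H_0\le s\mu)(x,x)=c_0\big(s\mu-V_F(x)\big)_+^{3/2}+o(\mu^{3/2}).\tag{29}
$$

To verify it, take any sequence of points along which $V_F(x)/\mu\to v\in[0,\infty]$. Then $V_F/\mu$ has the same limit at distances $O(\mu^{-1/2})$ from $x$. The Feynman-Kac formula and dominated convergence give

$$
\mu^{-3/2}e^{-tH_0/\mu}(x,x)\to(m_\uparrow/2\pi t)^{3/2}e^{-tv}.
$$

The continuity theorem for Laplace transforms [16] gives (29) along this sequence, and hence uniformly.

Equation (29) can be integrated over all space. Indeed, a low-energy projector has at most $C\mu^3L^3/\ell^2$ particles in $|x|>\ell L\sqrt\mu$, by the bound on its trap energy. This gives

$$
\Delta N=(1+o(1))\int c_0(\mu-V_F)_+^{3/2},\qquad\operatorname{Tr}(\Pi_0-\Pi_-)\le(C\theta+o(1))\Delta N .
$$

Since $\mu^{-3/2}\int(\mu-V_F)_+^{3/2}$ is nondecreasing in $\mu$, the first relation implies $\mu_F/\mu\to1$.

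The second relation and (28), with $\theta\to0$, give $\operatorname{Tr}\Pi_0(1-\gamma_e)=o(\Delta N)$. By (7), also $\operatorname{Tr}(1-\Pi_0)\gamma_e=o(\Delta N)$. The off-diagonal blocks of $\gamma_e$ have trace norm at most $\|\Pi_0\gamma_e^{1/2}\|\,\|\gamma_e^{1/2}(1-\Pi_0)\|=o(\Delta N)$. This proves (ii).

Finally, let $\chi$ be the indicator of any subset of $\Lambda$. We have $\|\Pi_-\gamma_e\chi\|\le\|\gamma_e^{1/2}\chi\|$, so the triangle inequality gives

$$
\|\Pi_-\chi\|-\sqrt{d_\theta}\ \le\ (\operatorname{Tr}\chi\gamma_e)^{1/2}\ \le\ \|(1-\Pi_+)\chi\|+\sqrt{d_\theta}.
$$

By (28) and (29),

$$
\Big|\operatorname{Tr}\chi\gamma_e-\int\chi\,\delta n_0\Big|\le(C\theta+o(1))\,\mu^{3/2}|\Lambda|
$$

uniformly in $\chi$. Take the subsets where $\gamma_e(x,x)-\delta n_0$ is positive and negative, and let $\theta\to0$. This proves (iii) and completes the proof of the theorem. ∎

## IV. Results and Discussions

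**Nature of the phases.** The excess atoms feel the potential $V_\uparrow+2gn_B$ for every mass ratio. For equal masses this is the Born value $8a/3$ of the atom-molecule scattering length, found formally in [5].

By (i), the mean square momentum of the pairs is negligible compared with the squared Fermi momentum of the excess atoms. This rules out an FFLO modulation on that momentum scale in any finite fraction of the condensate. Phase separation inside the condensate is ruled out by the $L^1$ convergence in (i) and (iii).

**Shell radii.** We now specialize to $V_\sigma=m_\sigma\omega_\sigma^2r^2/2$, with $r$ the distance from the trap center, and put

$$
\eta=\frac{m_\uparrow\omega_\uparrow^2-m_\downarrow\omega_\downarrow^2}{m_\uparrow\omega_\uparrow^2+m_\downarrow\omega_\downarrow^2},\qquad\kappa=\frac{1+\eta}2 .
$$

For equal masses, $\eta$ is the asymmetry parameter of [4]. As there, $R_{f1}$, $R_{TF}$ and $R_{f2}$ denote the outer radii of the SF, BP1 and N regions, here those of the limiting profiles. With $s=r/R_{TF}$ and $f=\mu_F/\mu_B$, the local Fermi energy in (13) is $\mu_B\epsilon(s)$, where

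$$
\epsilon(s)=f-\kappa s^2-2(1-s^2)_+ .
$$

For $-1<\eta\le1$, $\epsilon$ is largest at $s=1$, so $\Delta N>0$ requires $f>\kappa$. If $f<2$, the sequence of shells is SF→BP1→N, with

$$
s_1^2=\frac{R_{f1}^2}{R_{TF}^2}=\frac{2-f}{2-\kappa},\qquad s_2^2=\frac{R_{f2}^2}{R_{TF}^2}=\frac f\kappa .
$$

Eliminating $f$ gives a relation that contains neither the polarization nor the interaction strength:

$$
(3-\eta)R_{f1}^2+(1+\eta)R_{f2}^2=4R_{TF}^2 .\tag{30}
$$

If $f>2$, the sequence is BP1→N.

To see how the radii depend on $\eta$, hold $V_B$, $N_\downarrow$ and $\Delta N$ fixed, and write

$$
\epsilon=(2-\kappa)(s^2-s_1^2)-2(s^2-1)_+=\kappa(s_2^2-s^2)-2(1-s^2)_+ .
$$

Where $\epsilon>0$, the first form decreases strictly in both $\kappa$ and $s_1$. The second increases strictly in both $\kappa$ and $s_2$. Since $\int s^2\epsilon_+^{3/2}ds$ is fixed, $s_1$ and $s_2$ both decrease strictly with $\eta$. Thus the BP1 shell widens and the cloud contracts. The trends seen at five values of $\eta$ in [4] hold, in the BEC limit, for every $\eta$ and every mass ratio.

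**Threshold.** The BP1 shell reaches the center at $f=2$. Define $\vartheta\in[0,\pi/2]$ by $\cos^2\vartheta=(1+\eta)/4$, and substitute $s=\sqrt{2/\kappa}\cos t$ for $s>1$. Then

$$
\int_0^\infty s^2\epsilon_+^{3/2}ds=\frac8{\kappa^{3/2}}\Big[\frac{\sin^32\vartheta}{48}+\int_0^\vartheta\cos^2t\,\sin^4t\,dt\Big]=\frac{4\vartheta-\sin4\vartheta}{8\kappa^{3/2}} .
$$

The critical number of excess atoms is therefore

$$
\Delta N_c=\Big(\frac{2\mu_B}{\omega_\uparrow}\Big)^3\,\frac{4\vartheta-\sin4\vartheta}{12\pi}.
$$

For equal masses $m$, let $\bar\omega^2=(\omega_\uparrow^2+\omega_\downarrow^2)/2$ and $E_F=k_F^2/2m=(3N)^{1/3}\bar\omega$. The normalization (11) gives

$$
\frac{\mu_B}{E_F}=\Big[\frac{5(1-P)\,k_Fa}{4\sqrt2}\Big]^{2/5}.\tag{31}
$$

Hence

$$
P_c=C(\eta)\,(k_Fa)^{6/5}\,[1+o(1)],\qquad C(\eta)=\frac2\pi\Big(\frac5{4\sqrt2}\Big)^{6/5}\frac{4\vartheta-\sin4\vartheta}{(1+\eta)^{3/2}} .\tag{32}
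$$

The threshold is sharp in the following sense. If $P/P_c$ tends to a limit in $(0,1)$, a central ball of radius comparable to $R_{TF}$ contains only $o(\Delta N)$ excess atoms. If $P/P_c$ stays above a constant larger than 1, and $P\le1-c$, every such ball has a mean magnetization of order $\mu_F^{3/2}$.

The function $C$ decreases strictly, because $\vartheta$ decreases with $\eta$ and $4\vartheta-\sin4\vartheta$ increases with $\vartheta$. Some values are:

| $\eta$ | −0.9 | −0.5 | 0 | 0.5 | 0.9 | 1 |
|---|---|---|---|---|---|---|
| $C(\eta)$ | 108 | 9.1 | 2.8 | 1.2 | 0.70 | 0.61 |

At fixed $k_Fa$, the most that a non-repelling harmonic minority trap can lower the threshold is the factor

$$
\frac{C(0)}{C(1)}=2\sqrt2\Big(\frac43+\frac{\sqrt3}{2\pi}\Big)\approx4.55 .
$$

**Removing the threshold.** The theorem also covers $\eta>1$. Here the minority is anti-trapped over the condensate, and its potential levels off further out. An example is

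$$
W_\uparrow=\kappa|x|^2,\qquad W_\downarrow=\max\{1,\ \kappa+1-(\kappa-1)|x|^2\},\qquad\mu_B=\kappa+2 .
$$

This gives $u=(1-|x/L|^2)_+$, so the formulas above apply with $\mu_B$ replaced by $u(0)$.

Equation (32) then holds for all $\eta<3$, and $C(\eta)$ vanishes as $(3-\eta)^{3/2}$. At $\eta=3$, $\epsilon$ is constant inside the condensate. The entire superfluid is then BP1, with uniform magnetization, at every polarization allowed by (12). For $\eta>3$ the center is polarized first, and the order of the two superfluid shells is reversed. These are the three cases of [8], realized here by the trap asymmetry alone.

**Range of validity.** The theorem is a statement about zero-temperature mean-field theory as $k_Fa\to0$. It does not describe the first-order transitions at $k_Fa$ of order one. In particular, (32) should not be applied at the coupling $(k_Fa)^{-1}=2$ of [4], where $P_c$ is not small.

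Beyond mean field, one expects the Born scattering lengths to be replaced by the exact ones [5]. For equal masses these are $a_B=0.60a$ and $a_{BF}=1.18a$ [17]. The factor 2 in $V_F$ would become $\zeta=3a_{BF}/2a_B\approx2.95$. The same integral then gives

$$
C(\eta)=\frac{\zeta^3}{4\pi}\Big(\frac{5a_B}{8\sqrt2\,a}\Big)^{6/5}\frac{4\vartheta-\sin4\vartheta}{(1+\eta)^{3/2}},\qquad\cos^2\vartheta=\frac{1+\eta}{2\zeta}.
$$

This has $C(0)\approx2.3$ and vanishes at $\eta\approx4.9$. We have not proved this replacement.

## V. Conclusion

We have derived the shell structure of the trap and population imbalanced Fermi gas in the BEC limit from the unrestricted mean-field functional. The LDA profiles and the absence of a bulk FFLO modulation, previously assumed, are consequences of the theorem. The result holds for any mass ratio, and for all polarizations from the threshold scale up to any fixed $P<1$. It gives the threshold for a polarized core in closed form, shows that tighter majority confinement always lowers it and widens the gapless shell, and identifies the asymmetry at which it disappears.

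## References

[1] Y. Shin, A. Schirotzek, C. H. Schunck and W. Ketterle, Phys. Rev. Lett. **101**, 070404 (2008).

[2] D. E. Sheehy and L. Radzihovsky, Ann. Phys. **322**, 1790 (2007).

[3] M. Iskin and C. J. Williams, Phys. Rev. A **77**, 013605 (2008).

[4] S. A. Silotri, arXiv:0909.1561.

[5] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **96**, 150404 (2006); arXiv:cond-mat/0610675.

[6] E. Taylor, A. Griffin and Y. Ohashi, Phys. Rev. A **76**, 023614 (2007); M. Iskin and C. A. R. Sá de Melo, Phys. Rev. A **77**, 013625 (2008).

[7] G. Bertaina and S. Giorgini, arXiv:0811.1873.

[8] K. Mølmer, Phys. Rev. Lett. **80**, 1804 (1998); N. Nygaard and K. Mølmer, arXiv:cond-mat/9901160.

[9] R. Sensarma, W. Schneider, R. B. Diener and M. Randeria, arXiv:0706.1741.

[10] C. Hainzl and R. Seiringer, Lett. Math. Phys. **100**, 119 (2012).

[11] G. Bräunlich, C. Hainzl and R. Seiringer, arXiv:1511.08047; R. L. Frank, M. Lemm and B. Simon, arXiv:1608.01088; A. Calignano and M. Correggi, in *Quantum Mathematics I* (Springer, 2023).

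[12] A. Freiji, C. Hainzl and R. Seiringer, arXiv:1107.0405; M. Lemm and B. Roos, arXiv:2610.38961.

[13] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988), Ch. I.1.

[14] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[15] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

[17] D. S. Petrov, C. Salomon and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004); G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
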